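\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Range and Decay of the Periodic Vortex Spectrum in Clean Layered Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find where and how the periodic spectrum of a two-dimensional vortex with point impurities is lost. The circular ensemble of Koulakov and Larkin is shown to survive, up to logarithms, to scattering rates $1/\tau\sim\theta^{1/2}\sqrt{\Delta\omega_0}$. Here $\theta$ is the Born parameter, $\Delta$ is the gap, and $\omega_0$ is the level spacing. This exceeds the accepted limit by the factor $\theta^{-3/2}$. The periodicity has, however, a finite range in energy. The oscillations of the density of states decay exponentially away from the Fermi level, and we calculate the decay constant. As a function of energy, the two series of levels follow a Brownian motion on the group $U(2)$. This gives the two-level correlation function and a finite level compressibility.
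\end{abstract}

\maketitle

At temperatures well below the gap, the quasiparticles of an s-wave superconductor in the mixed state are bound to the vortices. If the material consists of weakly coupled layers, their spectrum is discrete. Both the density of states (DOS) and the low frequency losses then depend on how disorder rearranges individual levels.

A two-dimensional vortex without impurities has the Caroli--de Gennes--Matricon (CDM) levels $E=\mu\omega_0$, with half-integer $\mu$ and $\omega_0\sim\Delta^2/E_{\rm F}$~\cite{CDM}. We set $\hbar=1$. Larkin and Ovchinnikov found that one impurity splits these levels into two series, each of period $2\omega_0$~\cite{LO}. Koulakov and Larkin~\cite{KL} described many impurities by a product of $SU(2)$ transfer matrices. When the product is spread uniformly over the group, the DOS is
\begin{equation}
\rho(E)=\frac{2}{\omega_0}\sin^2\frac{\pi E}{\omega_0}.
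\label{KLdos}
\end{equation}
Their derivation assigns to each impurity a small interval of quasiparticle directions and requires these intervals not to overlap. Up to logarithms this means
\begin{equation}
\omega_0\ll 1/\tau\ll\theta^2\sqrt{\Delta\omega_0},
\label{KLrange}
\end{equation}
where $\theta$ is the Born parameter.

Skvortsov, Ivanov, and Blatter~\cite{SIB}, who revised the viscosity found in Ref.~\cite{KL}, arrived at the same condition. They took its upper end to be the beginning of a crossover to the random matrix class C~\cite{AZ}, which is known to describe white noise disorder~\cite{SKF}. The crossover has been modeled by adding a phenomenological Gaussian matrix to the periodic Hamiltonian~\cite{BHL}, and has been studied numerically~\cite{Fujita}. To our knowledge the violation of periodicity has not been calculated from the impurity potential.

In this work we calculate it in the model of Ref.~\cite{KL}. The impurities have the potential $V\delta(\bm r-\bm a_i)$, with $\theta=m|V|\lesssim1$, and are placed independently with density $n_{\rm imp}$. They scatter the core states strongly within the distance $a_0=|V|/2\pi\omega_0\xi\sim\theta\xi$ from the center, where $\xi$ is the coherence length. We use the dimensionless quantities
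\[
\epsilon=E/\omega_0,\qquad X=k_{\rm F}a_0\sim\theta E_{\rm F}/\Delta,\qquad \Gamma=1/\omega_0\tau .
\]
As in Ref.~\cite{SIB}, $\tau$ is the scattering time inside the core, Eq.~(\ref{Gamma}) below. Our results hold for $1\ll\Gamma\ll\sqrt{X/\ln X}$, that is, for
\begin{equation}
\omega_0\ll1/\tau\ll\theta^{1/2}\sqrt{\Delta\omega_0/\ln X}.
\label{range}
\end{equation}
In this whole region, and for $|\epsilon|\ll\sqrt X$, the DOS is
\begin{equation}
\rho(E)=\frac1{\omega_0}\left[1-e^{-{\cal W}(\epsilon)}\cos2\pi{\cal N}(\epsilon)\right].
\label{dos}
\end{equation}
Here ${\cal N}(\epsilon)\approx\epsilon$ is the smooth part of the mean number of levels between $0$ and $E$. The exponent is given by Eq.~(\ref{W}), and for $|\epsilon|\ll\Gamma$ it is
\begin{equation}
{\cal W}=\pi^2\lambda|\epsilon|,\qquad
\lambda\simeq\frac{\Gamma^2}{8\sqrt2\,X\ln\theta^{-1}}\ll1 .
\label{lambdaweak}
\end{equation}
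This value of $\lambda$ applies for $\ln\theta^{-1}\gg1$. The general expression is Eq.~(\ref{lambda}).

Near the Fermi level Eq.~(\ref{dos}) reduces to Eq.~(\ref{KLdos}). The circular ensemble therefore survives far beyond the limit (\ref{KLrange}) when the impurities are weak. The window (\ref{KLrange}) closes at $\theta\sim(\Delta/E_{\rm F})^{1/4}$, while the window (\ref{range}) stays open down to $\theta\sim\Delta/E_{\rm F}$. On the other hand, only about $1/\lambda$ levels are periodic. This restriction applies inside the region (\ref{KLrange}) as well, including the case $\theta\sim1$.

The derivation is an asymptotic expansion in the small parameters $\Gamma^2\ln X/X$, $1/\Gamma$, and $\epsilon^2/X$. We calculate the leading terms and estimate the others by power counting, as is usual for disordered conductors. We do not claim mathematically rigorous error bounds.

In the basis of CDM states and in units of $\omega_0$, the Hamiltonian of Ref.~\cite{KL} is
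\begin{equation}
H_{\mu\mu'}=\mu\delta_{\mu\mu'}+\sum_i x_iw_i\,e^{i(\mu'-\mu)\phi_i}\,
\chi_\mu^T(x_i)\tau_z\chi_{\mu'}(x_i),\qquad
\chi_\mu=\begin{pmatrix}J_{\mu-1/2}\\ J_{\mu+1/2}\end{pmatrix}.
\label{H}
\end{equation}
Here $(a_i,\phi_i)$ are the polar coordinates of an impurity, $x_i=k_{\rm F}a_i$, and $|w_i|=(a_0/a_i)e^{-2a_i/\pi\xi}$. The Pauli matrices $\tau_{x,y,z}$ act on the electron and hole components. For an eigenvector $C_\mu$, the amplitudes at the impurities $y_i=\sqrt{x_i}\sum_\mu C_\mu e^{i\mu\phi_i}\chi_\mu(x_i)$ obey the exact equations
\begin{equation}
y_i=\sum_jg_{ij}w_j\tau_zy_j,\qquad
g_{ij}=\sqrt{x_ix_j}\sum_\mu\frac{\chi_\mu(x_i)\chi^T_\mu(x_j)}{\epsilon-\mu}\,e^{i\mu(\phi_i-\phi_j)} .
\label{exact}
\end{equation}

Consider first $i\ne j$. For $|\mu|\ll x$ the Bessel functions give
\[
\chi_\mu=\frac1{\sqrt{\pi x}}\sum_{s=\pm1}e^{is\zeta_\mu}e_s,\qquad
\zeta_\mu=x-\frac{\pi\mu}2+\frac{\mu^2}{2x},\qquad
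e_s=\frac1{\sqrt2}\begin{pmatrix}1\\-is\end{pmatrix}.
\]
It is essential to keep the term $\mu^2/2x$. We apply the Poisson summation formula and shift the integration variable, $\mu=\epsilon+p$. This yields
\begin{equation}
e_s^\dagger g_{ij}e_{s'}=-2i\,e^{i(s\tilde x_i-s'\tilde x_j)}
\sum_k(-1)^ke^{i\epsilon\alpha^{(k)}}F_\beta\big(\alpha^{(k)}+\beta\epsilon\big),
\label{gij}
\end{equation}
where $\tilde x=x+\epsilon^2/2x$, $\beta=s/x_i-s'/x_j$, and $\alpha^{(k)}=(\phi_i-s\pi/2)-(\phi_j-s'\pi/2)+2\pi k$. The function $F_\beta$ is a Fresnel integral:
\begin{equation}
F_\beta(\alpha)=\int\frac{dp}{2\pi i}\,\frac{e^{ip\alpha+i\beta p^2/2}}{p-i0}
\equiv\vartheta(\alpha)+f_\beta(\alpha),\qquad
f_\beta(\alpha)\simeq\frac{i\beta}{\alpha}\,\frac{e^{-i\alpha^2/2\beta}}{\sqrt{-2\pi i\beta}}
\quad(\alpha^2\gg|\beta|).
\label{F}
\end{equation}
Here $\vartheta$ is the step function. The remainder $f_\beta$ is odd in $\alpha$, and $f_{-\beta}=f_\beta^*$.

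The step describes the precession of the quasiparticle trajectory, which meets the impurities in the order of their angles. This is the process retained in Ref.~\cite{KL}. The remainder describes a virtual flight along the straight line through both impurities, with angular momentum $\mu=-\alpha/\beta$. We call such a flight a \emph{link}. Higher terms in the expansion of the Bessel functions modify the rapidly varying, energy independent phase of a link. They change the sums of $|f|^2$ needed below only at angles $\alpha\sim1$.

For $i=j$ the sum in Eq.~(\ref{exact}) can be done exactly. We use the Lerche--Newberger rule~\cite{Newberger} in the form $\sum_nJ_nJ_{n+l}/(y-n)=\pi J_{-y}J_{y+l}/\sin\pi y$, with $l=0,1$ and $y=\epsilon\pm1/2$. Expanding the result at large $x_i$, we get
\begin{equation}
g_{ii}=-\tan\pi\epsilon+\frac{\tau_x\cos2\tilde x_i-\tau_z\sin2\tilde x_i}{\cos\pi\epsilon}-\tau_x .
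\label{gii}
\end{equation}
The terms of Eq.~(\ref{gij}) with $\alpha^{(k)}>0$ reproduce this expression except for the instantaneous part $-i-\tau_x$. Summing the instantaneous part to all orders gives the scattering amplitude $t_i=(\tau_z/w_i+\tau_x+i)^{-1}$ and the transfer matrix $M_i=1-2it_i$. We write $M_i$ in the basis $e_\pm$ and absorb into it the factors $e^{is\tilde x_i}$ from Eq.~(\ref{gij}):
\begin{equation}
M_i=\begin{pmatrix}c_i&\sqrt{1-c_i^2}\,e^{i\gamma_i}\\-\sqrt{1-c_i^2}\,e^{-i\gamma_i}&c_i\end{pmatrix},
\qquad c_i=\frac1{1+2w_i^2}.
\label{M}
\end{equation}
The phase $\gamma_i$ contains $2k_{\rm F}a_i$ and is uniformly distributed.

Without the last term of Eq.~(\ref{gii}) one would obtain the value $c_i=(1-w_i^2)/(1+w_i^2)$ used in Refs.~\cite{LO,KL,SIB}. That term comes from $|\mu|\sim x_i$, and it affects the numerical coefficient in Eq.~(\ref{lambdaweak}). A quasiclassical treatment of one impurity, not restricted to small $\mu$, is given in Ref.~\cite{BP}.

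Following Ref.~\cite{KL}, we combine the waves at the angles $\alpha$ and $\alpha+\pi$ into a spinor defined on $0\le\alpha<\pi$. Each impurity then occupies one point $\alpha_i$. The value $\eta_i=\pm1$ of $s$ in its upper component shows on which side of the center it lies. Let $q_i=M_i-1$. This matrix is a quaternion, $n_0+i\bm n\bm\sigma$ with real coefficients. Quaternions have a real trace and the multiplicative norm $|q|^2=\det q$. The strength of an impurity is measured by
\[
u_i=|q_i|^2=2(1-c_i).
\]
After the factor $e^{i\epsilon\alpha}$ is removed, the spinors $\psi_i$ incident on the impurities satisfy
\begin{equation}
\psi_i=\psi_{\rm in}+\sum_{j\ne i}(\vartheta_{ij}+B_{ij})q_j\psi_j,\qquad
\psi_{\rm out}=\psi_{\rm in}+\sum_jq_j\psi_j\equiv S\psi_{\rm in}.
\label{chain}
\end{equation}
Here $\alpha_{ij}=\alpha_i-\alpha_j$, $\vartheta_{ij}=\vartheta(\alpha_{ij})$, and
\[
B_{ij}={\rm diag}\,[F_\beta(\alpha_{ij}+\beta\epsilon),F_{-\beta}(\alpha_{ij}-\beta\epsilon)]-\vartheta_{ij}=-B_{ji}^\dagger,
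\qquad\beta=\frac{\eta_i}{x_i}-\frac{\eta_j}{x_j}.
\]
We have omitted the links that pass over the point $\alpha=0$ (mod $\pi$); this is justified below. For a link of length $\ell=\alpha_j-\alpha_i\gg\sqrt{|\beta|}$, and for $|\beta|\epsilon^2\ll1$, Eq.~(\ref{F}) gives
\begin{equation}
B_{ij}=e^{i\epsilon\ell}\hat f_{ij},\qquad
\hat f_{ij}={\rm diag}(f,f^*),\qquad |f|^2=\frac{|\beta|}{2\pi\ell^2}.
\label{link}
\end{equation}
Since $\mu$ is half-integer, the full spinor at $\alpha=\pi$ equals $i\sigma_y$ times that at $\alpha=0$. The levels are therefore the roots of
\begin{equation}
\det\left[1-e^{i\pi\epsilon}W(\epsilon)\right]=0,\qquad W=-i\sigma_yS .
\label{levels}
\end{equation}
At $B=0$ one has $S=\prod M_i$, and this is the equation of Ref.~\cite{KL}.

Two exact properties of Eq.~(\ref{chain}) will be used. Let ${\cal K}=q^{-1}-\vartheta-B$, with $\vartheta_{ii}=B_{ii}=0$, and let $I$ be the column of unit $2\times2$ blocks. Then $S=1+I^\dagger{\cal K}^{-1}I$. Unitarity of $M_i$ means $q_i^{-1}+(q_i^{-1})^\dagger=-1$, so that ${\cal K}+{\cal K}^\dagger=-II^\dagger$. It follows that $S$ is unitary and that a variation of the links produces
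\begin{equation}
S^\dagger dS=-\sum_{i\ne j}\Psi_i^\dagger q_i^\dagger\,dB_{ij}\,q_j\Psi_j ,
\label{dS}
\end{equation}
where the matrices $\Psi_i$ are defined by $\psi_i=\Psi_i\psi_{\rm in}$. It also follows that $\det S=\det({\cal K}+II^\dagger)/\det{\cal K}=(\det{\cal K})^*/\det{\cal K}$. Because $\det q>0$ and $\det(1-\vartheta q)=1$, this can be written as
\begin{equation}
W=e^{i\Theta}M,\qquad M\in SU(2),\qquad
\Theta={\rm Im}\sum_{n\ge1}\frac1n{\rm Tr}\,(BT)^n,\qquad T=q(1-\vartheta q)^{-1}.
\label{Theta}
\end{equation}
The nonzero blocks of $T$ are $T_{ii}=q_i$ and, for $\alpha_j>\alpha_i$, $T_{ji}=q_jU_{ji}q_i$. Here $U_{ji}$ is the ordered product of the transfer matrices between the two impurities. Successive scattering is thus included to all orders, and only the links are expanded. At $\epsilon=0$ all blocks are quaternions and $\Theta=0$.

The statistics of $U$ is simple. The number of impurities per unit angle is $d\nu=2n_{\rm imp}a\,da$. Averaging over $\gamma_i$ makes the spin-$J$ representation of $M_i$ diagonal, with the Wigner functions $d^J_{mm}(2\arccos c_i)$ as elements. For an interval of length $\ell$, the average over the number of impurities then gives the elements
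\begin{equation}
\exp\left[-\ell\int d\nu\,(1-d^J_{mm})\right].
\label{mixing}
\end{equation}
For $J=1$, $m=0$ this is $e^{-\Gamma\ell}$, which defines the scattering rate (compare Ref.~\cite{SIB}):
\begin{equation}
\Gamma=2\int d\nu\,(1-c^2)=\int d\nu\,u(1+c).
\label{Gamma}
\end{equation}
For small $w$ one has $1-d^J_{mm}\simeq[J(J+1)-m^2](1-c^2)$. All representations with $J>0$ therefore decay at rates of order $\Gamma$ or larger, and $U$ is uniform on $SU(2)$ for $\Gamma\ell\gg1$.

We now find the parameter of the expansion in links. A link and the precession between its ends form a closed loop, with amplitude
\[
L_{ij}=\hat f_{ij}\,q_jU_{ji}q_i,\qquad |L_{ij}|^2=|f|^2u_iu_j .
\]
We call $|L_{ij}|^2$ the weight of the link. The average of $|\beta|$ over $\eta_i$ and $\eta_j$ is $1/\min(x_i,x_j)$. By Eq.~(\ref{link}), the total weight of the links with lengths in $d\ell$ is $\lambda\,d\ell/\ell^2$ per unit angle, where
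\begin{equation}
\lambda=\frac1{2\pi}\iint d\nu\,d\nu'\,\frac{uu'}{\min(x,x')},\qquad
\lambda'=\frac1{2\pi}\iint d\nu\,d\nu'\,\frac{uu'cc'}{\min(x,x')}.
\label{lambda}
\end{equation}
The second constant is needed later. These integrals are dominated by $\min(x,x')\sim X$. Hence $\lambda\lesssim\Gamma^2/X$, and the law $1/\ell^2$ is cut off at $\ell_0=X^{-1/2}$.

In a disorder average a link is either paired with its complex conjugate or integrated together with its oscillating phase. The Fourier transform of $f_\beta$ is $(e^{i\beta p^2/2}-1)/ip$, and so
\begin{equation}
\int d\alpha\,|f_\beta|^2\sim\sqrt{|\beta|},\qquad
\left|\int d\alpha\,f_\beta\,e^{-ip\alpha}\right|\le\sqrt{|\beta|}.
\label{bounds}
\end{equation}
The impurity at the end of the link supplies a factor $u$ in the first case and $\langle q\rangle=-u/2$ in the second. In both cases, attaching one more link to a given impurity costs a factor $\Gamma\ell_0$. The links that pass over a given angle have the total weight $\int\ell\,d\ell\,\lambda/\ell^2\sim\lambda\ln X$. The expansion parameters are thus
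\begin{equation}
\Gamma\ell_0\ll1,\qquad\lambda\ln X\ll1 ,
\label{small}
\end{equation}
and both are small in the region (\ref{range}). In particular, the links over $\alpha=0$ can be omitted, and the matrices $\Psi_i$ are unitary to leading order. The condition (\ref{KLrange}) counts every impurity as one, whereas Eq.~(\ref{small}) counts it with its strength $u$.

For an impurity with $x_i\ll X$ the first parameter is $\Gamma/\sqrt{x_i}$. Its growth stops at a value of order one. Indeed, forward scattering gives the intermediate state a width of order $\Gamma$, which limits both integrals in Eq.~(\ref{bounds}) to about $1/\Gamma$. The impurities in question have $x_i\lesssim\Gamma^2$. They carry only a fraction $\Gamma^2/X$ of the integrals (\ref{lambda}) and do not affect the leading order.

The total weight of all links, $\sim\lambda/\ell_0$, need not be small. When it is large, the product $\prod M_i$ does not give the levels of an individual sample. The distribution of $M$ can nevertheless be found. Choose an interval at the end of $(0,\pi)$ with a length $\ell_1$ such that
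\[
1/\Gamma\ll\ell_1\ll\min(1,\ell_0/\lambda).
\]
This is possible because $\lambda/\Gamma\ell_0\lesssim\Gamma\ell_0\ll1$. Remove all links that have an end in this interval. Their weight, of order $\lambda\ell_1/\ell_0+\lambda\ln X$, is small. By Eq.~(\ref{dS}) it is also the order of the mean square change of $S$, so the levels move by much less than their spacing. Now $S=U_1S'$, where $U_1$ is the product of the transfer matrices inside the interval. The factors depend on different impurities and are independent, and $U_1$ is uniform by Eq.~(\ref{mixing}). Consequently, \emph{$M$ is uniform on $SU(2)$ and independent of $\Theta$}, whatever the remaining links do.

According to Eq.~(\ref{levels}), the number of levels between $0$ and $\epsilon$ is
\begin{equation}
N(\epsilon)=\epsilon+\frac\Theta\pi+\frac1\pi{\rm Im}\sum_{n\ge1}\frac1n\,e^{in(\pi\epsilon+\Theta)}\,{\rm tr}\,M^n .
\label{count}
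\end{equation}
For the uniform distribution $\langle{\rm tr}\,M^n\rangle=-\delta_{n,2}$. Therefore
\begin{equation}
\langle N\rangle={\cal N}-\frac1{2\pi}{\rm Im}\left[e^{2\pi i\epsilon}\left\langle e^{2i\Theta}\right\rangle\right],
\qquad{\cal N}=\epsilon+\frac{\langle\Theta\rangle}\pi .
\label{meanN}
\end{equation}
Any departure from Eq.~(\ref{KLdos}) must come from the phase $\Theta$.

Let us calculate its distribution. The first term of the series (\ref{Theta}) is
\begin{equation}
\Theta_1=\sum_{\alpha_i<\alpha_j}{\rm tr}\,L_{ij}\,\sin\epsilon\ell_{ij}.
\label{Theta1}
\end{equation}
The sine suppresses the short links, which carry most of the weight. The important lengths are $\ell\sim1/|\epsilon|\gg\ell_0$.

Put $Q=q_jU_{ji}q_i$. Averaging over the phase of $f$ gives $\langle({\rm tr}\,L)^2\rangle=2|f|^2|Q_{11}|^2=|L|^2(1+z)$, where $z$ is the $zz$ element of the rotation matrix that corresponds to $Q/|Q|$. After averaging over the phases $\gamma$, these elements multiply. They are $-c_i$ for $q_i$, $-c_j$ for $q_j$, and $e^{-\Gamma\ell}$ for $U_{ji}$. Using also ${\rm tr}\,L^2=({\rm tr}\,L)^2-2|L|^2$, we find
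\begin{equation}
\langle({\rm tr}\,L)^2\rangle=|L|^2\left(1+c_ic_je^{-\Gamma\ell}\right),\qquad
\langle{\rm tr}\,L^2\rangle=-|L|^2\left(1-c_ic_je^{-\Gamma\ell}\right).
\label{traces}
\end{equation}
The sum over pairs gives for ${\cal W}\equiv2\,{\rm Var}\,\Theta$
\begin{align}
{\cal W}(\epsilon)&=2\pi\int_0^\infty\frac{d\ell}{\ell^2}\left(\lambda+\lambda'e^{-\Gamma\ell}\right)\sin^2\epsilon\ell\nonumber\\
&=\pi^2\lambda|\epsilon|+2\pi\lambda'\left[\epsilon\arctan\frac{2\epsilon}\Gamma-\frac\Gamma4\ln\left(1+\frac{4\epsilon^2}{\Gamma^2}\right)\right].
\label{W}
\end{align}
The slope is $\pi^2\lambda$ for $|\epsilon|\ll\Gamma$ and $\pi^2(\lambda+\lambda')$ for $|\epsilon|\gg\Gamma$.

We check the omitted contributions in turn.

(i) Links with $\ell\sim1$ have total weight of order $\lambda$. They add $O(\lambda)$ to ${\cal W}$.

(ii) For $\ell\lesssim\ell_0$ all repetitions of a loop must be summed. They give a two-impurity determinant that is real at $\epsilon=0$ and depends on energy through $\epsilon\sqrt{|\beta|}$. It stays away from zero, since $u\le2$ and $|F(1-F)|\le1/4$. Its phase is thus of order $\epsilon\ell_0\sqrt{u_iu_j}$. The contribution to ${\cal W}$ is $(\lambda/\ell_0)(\epsilon\ell_0)^2$, of relative order $|\epsilon|\ell_0$.

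(iii) Every term of Eq.~(\ref{Theta}) is a closed path, and only links can lead backward. If a path contains different links, they must overlap. Two links with a common impurity cost an extra factor $\Gamma\ell_0$. A link passing over an end of another costs $\lambda\ln X$. The links lying entirely inside a given one are summed by replacing $U_{ji}$ with the full matrix $S$ of that interval. This matrix is unitary, so the weight is unchanged. The rate $\Gamma$ in Eq.~(\ref{traces}) acquires a relative correction $\lambda/\Gamma\ell_0\ll1$. The phase $\epsilon\ell$ acquires a shift with variance $\lambda|\epsilon|\ell\sim\lambda$ and mean at most of order $\lambda\ln X$.

(iv) Correlations between different pairs, and the higher cumulants of $\Theta$, require either the overlaps just described or further pairs attached to the same impurities. Each further pair comes with its own factor $\sin\epsilon\ell$. With this factor the integrals (\ref{bounds}) become
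\[
\int_0^\infty d\ell\,|f|^2\sin^2\epsilon\ell=\frac{|\beta\epsilon|}4,\qquad
\left|\int_0^\infty d\ell\,f\,e^{-ip\ell}\sin\epsilon\ell\right|\lesssim|\beta\epsilon| .
\]
Such terms are smaller than the variance by $\Gamma|\epsilon|/X$, up to a logarithm from small $x_i$. This factor is the product of $\Gamma\ell_0$ and $|\epsilon|\ell_0$.

Thus $\Theta$ is Gaussian to leading order, and $\langle e^{2i\Theta}\rangle=e^{2i\langle\Theta\rangle-{\cal W}}$. Its mean value has two parts. Close pairs and unpaired links involve only $\ell\lesssim\ell_0$ and give a term of order $\lambda\epsilon$, linear in energy. The second traversal of a long loop gives $\frac12{\rm tr}\,L^2\sin2\epsilon\ell$. With Eq.~(\ref{traces}) we obtain, to first order in $\lambda$,
\begin{equation}
{\cal N}(\epsilon)=\epsilon\,[1+O(\lambda)]-\frac12\int_{\ell_0}^\infty\frac{d\ell}{\ell^2}\left(\lambda-\lambda'e^{-\Gamma\ell}\right)\sin2\epsilon\ell .
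\label{Nsmooth}
\end{equation}
The constant $O(\lambda)$ only redefines $\omega_0$. We now differentiate Eq.~(\ref{meanN}) and use $d{\cal N}/d\epsilon=1+O(\lambda\ln X)$ and $d{\cal W}/d\epsilon=O(\lambda)$. The result is Eq.~(\ref{dos}).

For weak impurities the constants are elementary. At $a\ll\xi$ we have $u=4a_0^2/(a^2+2a_0^2)$ and $c=a^2/(a^2+2a_0^2)$. The integral over the more distant impurity in Eq.~(\ref{lambda}) is logarithmic and equals $8n_{\rm imp}a_0^2\ln\theta^{-1}=\Gamma/2$. For the nearer one,
\[
\int d\nu\,\frac ua=2\sqrt2\,\pi n_{\rm imp}a_0,\qquad
\int d\nu\,\frac{uc}a=\sqrt2\,\pi n_{\rm imp}a_0 .
\]
Either impurity can be the nearer one. Hence $\lambda=\sqrt2\,n_{\rm imp}a_0^2\,\Gamma/X$ and $\lambda'=\lambda/2$, which gives Eq.~(\ref{lambdaweak}).

The linear growth of ${\cal W}$ and its coefficient can be checked without transfer matrices. Take just two weak impurities. Each has the matrix elements $(2w/\pi)e^{i(\mu'-\mu)\phi}\cos(\zeta_\mu+\zeta_{\mu'})$. In second order perturbation theory their interference shifts the level $\mu$. The part of the shift that does not alternate with $\mu$ is
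\[
\delta\epsilon_\mu=\frac{4w_iw_j}{\pi^2}\int dp\,\cos p\ell\;\sin\left(\gamma+\frac{\beta p^2}2\right)\frac{\sin\beta\mu p}p,
\]
where $\gamma$ is a random phase. Parseval's identity gives $\int_{-\infty}^\infty d\ell\,\langle\delta\epsilon_\mu^2\rangle=16w_i^2w_j^2|\beta\mu|/\pi^2$. Equations (\ref{link}), (\ref{Theta1}), and (\ref{traces}) give the same value for the shift $-\Theta/\pi$ if we put $u=4w^2$, $c=1$, and $\Gamma=0$.

We next turn to correlations between distant levels, for $0<\epsilon<\epsilon'\ll\Gamma$. At these energies the term $\epsilon^2/x_i$ in the phases $\gamma_i$ is negligible, since $\sum_iu_i\epsilon^4/x_i^2\ll\lambda\epsilon$. The matrix $W$ depends on energy only through the links. For $1\ll\epsilon'-\epsilon\ll1/\lambda$ we write $W^\dagger(\epsilon)W(\epsilon')=\exp i(h_0+\bm h\bm\sigma)$ and apply Eq.~(\ref{dS}).

The quaternion $\Psi_i^\dagger q_i^\dagger\hat f_{ij}q_j\Psi_j\equiv|L_{ij}|(n_0+i\bm n\bm\sigma)$ contains the factor $U_{ji}$, because $\Psi_j=U_{ji}M_i\Psi_i$. The important links have $\Gamma\ell\gg1$, so the unit vector $(n_0,\bm n)$ is isotropic. This holds for any value of $\Psi_i$, which is fixed by the preceding impurities. We obtain
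\[
h_0=-2\sum|L_{ij}|\,n_0\,(\sin\epsilon'\ell-\sin\epsilon\ell),\qquad
\bm h=-2\sum|L_{ij}|\,\bm n\,(\cos\epsilon'\ell-\cos\epsilon\ell).
\]
These sums are Gaussian by the estimates (iv). Their covariances follow from $\langle n_an_b\rangle=\delta_{ab}/4$ and
\[
\int_0^\infty\frac{d\ell}{\ell^2}\sin\epsilon\ell\,\sin\epsilon'\ell
=\int_0^\infty\frac{d\ell}{\ell^2}(1-\cos\epsilon\ell)(1-\cos\epsilon'\ell)=\frac\pi2\min(\epsilon,\epsilon').
\]
The increments on disjoint energy intervals are therefore independent, and
\begin{equation}
\langle h_ah_b\rangle=\frac{\pi^2}2\lambda\,(\epsilon'-\epsilon)\,\delta_{ab},\qquad a,b=0,\dots,3 .
\label{BM}
\end{equation}
Apart from the drift of $\Theta$, which is removed by using ${\cal N}$ in place of $\epsilon$, this is Dyson's Brownian motion~\cite{Dyson} on $U(2)$, with energy in the role of time. It starts from the uniform distribution on $SU(2)$ at the Fermi level. If $\lambda\Gamma\gg1$, it reaches the uniform distribution on $U(2)$ at $1/\lambda\ll\epsilon\ll\Gamma$. There the levels still form two series locally, although the average DOS is flat.

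The two-level correlation function follows from Eq.~(\ref{count}). Let $\omega$ be the separation in the variable ${\cal N}$, and put $v=\pi^2\lambda|\omega|/2$. According to Eq.~(\ref{BM}), the correlator of $e^{in\Theta}$ decays as $e^{-n^2v/2}$ and that of the spin-$J$ character of $M$ as $e^{-2J(J+1)v}$. Different characters are uncorrelated. The quantity ${\rm tr}\,M^n$ is the difference of the characters with $J=n/2$ and $J=n/2-1$, the second being absent for $n=1$. The correlator of ${\rm tr}\,W^n$ is thus $e^{-n(n+1)v}+(1-\delta_{n,1})e^{-n(n-1)v}$. We multiply it by $\frac12\cos\pi n\omega$ and sum over $n$. The normalized density correlator, averaged over one period of the central energy, is
\begin{equation}
R(\omega)=1+\cos\frac{\pi\omega}2\sum_{n\ge1}e^{-n(n+1)\pi^2\lambda|\omega|/2}\cos\left[\left(n+\tfrac12\right)\pi\omega\right].
\label{R}
\end{equation}
This holds for $\ln X\ll|\omega|\ll\Gamma$; the lower limit is set by the omitted links. At $\lambda\to0$ it becomes $\sin^2(\pi\omega/2)+\sum_k\delta(\omega-2k)$, the result for a strictly periodic spectrum. At finite $\lambda$ the peaks acquire the variance $\lambda|\omega|$, and they merge at $|\omega|\sim1/\lambda$.

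By Eqs.~(\ref{count}) and (\ref{BM}), the variance of the number of levels in an interval $\omega$ grows as $\lambda|\omega|/2$. The level compressibility is therefore $\lambda/2$. A nonzero compressibility is familiar from random matrices whose elements have variance decreasing as the inverse square of distance~\cite{PRBM}. Here the same law, Eq.~(\ref{link}), arises from the geometry of the core.

We have kept the simplifications of Ref.~\cite{KL}. The CDM branch is linear and infinite, and interlayer tunneling, inelastic broadening, and the effect of impurities on the order parameter are ignored. The links responsible for Eq.~(\ref{W}) have angular momenta $\mu\sim X/|\epsilon|$, and the last term of Eq.~(\ref{gii}) involves $\mu\sim X$. For $\theta\ll1$ both lie deep inside the gap. For $\theta\sim1$ the states near the gap edge may change the numerical values of $\lambda$ and $\lambda'$ in a real material.

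At the upper end of the region (\ref{range}) the number of periodic levels, $1/\lambda$, is only logarithmically large. Up to logarithms, this boundary therefore marks an actual loss of periodicity. The fate of the last few oscillations at stronger disorder, and the final approach to class C, are beyond our expansion. There is no conflict with Ref.~\cite{SKF}, since the white noise limit corresponds to $X\ll1$, where the region (\ref{range}) is empty.

In conclusion, the circular ensemble of vortex levels does not require that the impurities act in separate angular intervals. It holds near the Fermi level up to $1/\tau\sim\theta^{1/2}\sqrt{\Delta\omega_0}$, apart from logarithms. Closed paths through pairs of impurities make the quantization condition diffuse with energy. They damp the oscillations of the DOS according to Eq.~(\ref{dos}) and give the level correlations (\ref{R}).

\end{document}
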